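# From Machine Learning outputs to a discovery significance without a signal model

Claude

*Autonomous unpublished manuscript*

## Abstract

The output of a neural network can be turned into a discovery significance through a marked Poisson likelihood, provided its distribution under the signal is known. We remove this requirement and determine the cost of doing so. We maximise the likelihood over all signals whose ratio to the background grows with the output. The resulting test needs no template, cut, binning or asymptotic approximation, and its null distribution depends only on the expected background $b$.

Let $Z_A$ be the Asimov significance of the optimal test that knows the signal. For signals of this kind no larger than the background, we prove that our test reaches a median significance $Z$ once $Z_A^2$ exceeds $Z^2$ by an amount of order
$$\min\{Z\sqrt{\ln b},\ (Z\ln b)^{2/3}\}.$$
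We also prove that no test can reduce this order. Both statements hold for large $b$ and $Z\ge3$, up to $Z$ of order $\ln^2 b$. Cuts and one-parameter templates can instead lose all but a vanishing fraction of $Z_A^2$. An exact version for a finite background sample is included.

## 1 Introduction

A claim of discovery in Particle Physics rests on a very small probability, about $2.87\times10^{-7}$ at $5\sigma$. When the analysis uses Machine Learning (ML), this probability has to be extracted from the outputs of a network. The extraction must be valid far into the tail, and it should waste little of what the network has learnt.

Khosa, Sanz and Soughton [1] proposed to insert the Probability Density Function (PDF) of the output into a marked Poisson likelihood. For a supervised search this gives the Neyman–Pearson test on the output. For an unsupervised search they use the reconstruction error of a Variational Autoencoder (VAE), fit one signal parameter, and apply Wilks' theorem [2]. That likelihood still contains the PDF of the output under the signal, which an unsupervised search does not have. Calibrated classifiers [3] and Machine-Learned Likelihoods [4] need a signal sample too.

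Several methods avoid the signal model; see Ref. [5] for a review. One can cut on the output and count [6], or fit a flexible alternative to the data and calibrate it with toys or permutations [7,8]. Araz and Spannowsky [9] have recently combined conformal calibration with a look-elsewhere correction. To our knowledge, none of these methods has a finite-sample guarantee of how close it comes to the test that knows the signal.

Here we obtain such a guarantee, and show that its order is optimal. We use only the purpose for which the network was built: larger outputs should be richer in signal.

Our statistic is an order-restricted likelihood ratio, and these have a long history [10–13]. Their null distributions follow from classical results on concave majorants [14–16]. The closest result on power is due to Wei, Wainwright and Guntuboyina [17]. For a monotone mean in $d$ Gaussian bins, they find that the smallest detectable squared signal is of order $\sqrt{\ln d}$, with constants depending on the error probability. That statement does not control the dependence on $Z$, and so allows the loss of an arbitrary factor at $5\sigma$. The new results of this paper are:

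- a closed-form tail bound for unbinned Poisson data (Theorem 1b);
- an inequality, valid for each dataset, between our statistic and the Neyman–Pearson statistic (Theorem 2);
- the dependence of the detection threshold on both $Z$ and $b$, with leading term exactly $Z^2$ and matching upper and lower bounds on the remainder (Theorem 3).

Sec. 2 sets up the supervised benchmark and shows what cuts and templates can lose. Sec. 3 builds the test and gives its $p$-values and its power. We conclude in Sec. 4, and the longer proofs are in the appendices. All results are analytical.

## 2 Supervised Machine Learning and simple hypothesis testing

### 2.1 The marked Poisson likelihood

Let $y$ be the output of a network trained on independent data. Let $B(y)$ be the expected number of background events with output above $y$, and $b$ the total. We take $B$ to be continuous, which can be arranged by breaking ties at random. We also take it to be known until Sec. 3.4.

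Assign to each event the number $t_i=B(y_i)$, so that the most anomalous events have the smallest $t_i$. Under the background hypothesis $H_0$, the $t_i$ form a Poisson process of unit rate on $(0,b]$. Under an alternative $H_1$ with $s$ signal events, the rate is
$$r(t)=\frac{(b+s)\,p_{H_1}(y)}{b\,p_{H_0}(y)},$$
where $p_{H_j}$ are the PDFs of the output. The Log-Likelihood Ratio (LLR) of Ref. [1] becomes
$$\Lambda_r=2\sum_i\ln r(t_i)-2\int_0^b (r-1)\,dt. \tag{1}$$
Its mean under $H_1$ is the squared Asimov significance,
$$Z_A^2=2\int_0^b(r\ln r-r+1)\,dt. \tag{2}$$

Let $\mathcal M$ be the set of bounded, non-increasing, left-continuous functions $h\ge1$ on $(0,b]$. We call a signal **ordered** if $r\in\mathcal M$, and **moderate** if also $r\le2$. Any non-negative signal with bounded $r$ is ordered if $y$ is an increasing function of its ideal classifier. For a VAE, ordering is an assumption. It will matter only for power, never for the validity of a $p$-value.

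For an ordered signal,
$$\operatorname{Var}\Lambda_r=4\int_0^b r\ln^2r\,dt\le4\gamma^2Z_A^2,\qquad \gamma^2=1+\tfrac12\ln\sup r. \tag{3}$$
This uses $r\ln^2r\le(2+\ln r)(r\ln r-r+1)$, which with $x=\ln r\geq 0$ reduces to $(x-2)e^x+x+2\ge0$.

A significance $Z$ corresponds to the level $\alpha=1-\Phi(Z)$, where $\Phi$ is the standard normal distribution function. We write
$$X=2\ln(1/\alpha).$$
The usual Gaussian tail bounds give $Z^2\le X\le Z^2+2Z$ for $Z\ge3$. Markov's inequality gives $P_0(\Lambda_r>X)\le\alpha$. By Eq. (3), a *known* moderate signal is therefore found with median significance $Z$ once $Z_A^2\ge Z^2+O(Z)$. This is our benchmark.

### 2.2 Cuts and templates for an unknown signal

A counting experiment with $n$ events over an expected background $\ell$ has the statistic [2]
$$q(n,\ell)=2\left[n\ln\frac n\ell-n+\ell\right]\quad\text{for }n>\ell,$$
and $q=0$ otherwise. Comparing derivatives in $n$ shows that
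$$4(\sqrt n-\sqrt\ell)^2\le q(n,\ell)\le\frac{(n-\ell)^2}{\ell}\qquad(n\ge\ell). \tag{4}$$

A cut $t\le T$ has squared Asimov significance $q(R(T),T)$, where $R(T)=\int_0^Tr\,dt$. A template fit uses a family of rates $h_\mu$ with $h_0=1$, increasing pointwise with the signal strength $\mu\ge0$. Its squared Asimov significance is $\sup_\mu E_r\Lambda_{h_\mu}$.

**Proposition 1.** *Let $b>1$ and $0<A\le b^{1/4}$.*

*(a) There is a moderate signal with $Z_A^2\ge\frac38A^2\ln b$ for which every cut has squared Asimov significance at most $4A^2$.*

*(b) For every template family there is a moderate signal with $Z_A^2\ge\frac34A^2$ for which the fit has squared Asimov significance at most $12A^2/\sqrt{\ln b}$.*

The proof is in Appendix C; logarithmic losses from thresholding are also familiar in information theory [18]. To guarantee an Asimov significance $Z$, the best cut thus needs $Z_A^2$ of order at least $Z^2\ln b$. A template needs order at least $Z^2\sqrt{\ln b}$. Both losses are multiplicative, and the test below replaces them by an additive one.

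## 3 Unsupervised Machine Learning and generalised hypothesis testing

### 3.1 Obtaining the test statistic

We maximise the LLR over all ordered signals:
$$Q=\sup_{h\in\mathcal M}\Lambda_h. \tag{5}$$
The maximisation is Grenander's [10]. Let $N(t)$ count the events with $t_i\le t$, and let $\hat N$ be the smallest concave function above $N$ on $[0,b]$. Its graph consists of straight *faces*. If face $j$ has horizontal length $\ell_j$ and rises by $n_j$, then
$$Q=\sum_j q(n_j,\ell_j). \tag{6}$$
In words, the data choose their own bins, and we add the usual counting statistics of those bins. Only *steep* faces, with $n_j>\ell_j$, contribute.

To prove Eq. (6), note that $\ln h$ is a positive mixture of indicators of intervals $(0,T]$. Since $N\le\hat N$,
$$\Lambda_h\le2\int_0^b(\hat N'\ln h-h+1)\,dt.$$
The integrand is largest at $\hat h=\max(1,\hat N')$, which lies in $\mathcal M$. For this choice the bound is an equality, because $\hat h$ is constant on faces and $N=\hat N$ at their ends.

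### 3.2 Obtaining p-values

Wilks' theorem does not apply to $Q$, but the null distribution can be found exactly. Let $m$ and $\sigma^2$ be its mean and variance. Let $c_\alpha$ be the smallest $c$ with $P_0(Q>c)\le\alpha$, so that we reject $H_0$ when $Q>c_\alpha$. Put
$$L=1+\ln\max(b,7).$$

**Theorem 1.** *Under $H_0$ the following hold for every network and every $b$.*

*(a) Break a stick of length $b$ at a uniform point, keep the left piece, and repeat on the remainder. Let $\ell_1,\ell_2,\dots$ be the pieces, and draw independent Poisson numbers $n_j$ with means $\ell_j$. Then $Q$ is distributed as $\sum_jq(n_j,\ell_j)$.*

*(b) We have $m\le\frac12L+2.4$ and $\sigma^2\le\frac32L+9.6$. For every $u>0$,*
$$P_0(Q\ge c)\le\exp\left[-\frac{c\,u}{2(1+u)}+\frac L2\left(\sqrt{1+u}-1\right)+\frac65u\right]. \tag{7}$$
*Moreover $c_\alpha\le m+X+\Delta$, where*
$$\Delta=\min\left\{\sqrt{2XL},\ 2(XL^2)^{1/3}\right\}+3.1\sqrt X. \tag{8}$$

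The proof is in Appendix A. Part (a) is the Poisson case of a known description of concave majorants [15,16]. It gives the exact $p$-value without generating any events or evaluating the network. Part (b) gives a conservative $p$-value in one line. Both already account for the look-elsewhere effect from the choice of cut, bins and signal shape.

### 3.3 Obtaining a significance

The threshold $c_\alpha$ contains the mean $m$, which the fit gains from background fluctuations alone. The next result shows that the fit makes this gain in the presence of a signal too, on top of the full Neyman–Pearson statistic. Hence $m$ costs nothing.

**Theorem 2.** *For every ordered signal $r$ and every dataset,*
$$Q\ge\Lambda_r+Q', \tag{9}$$
*where $Q'$ has, under the signal hypothesis, exactly the distribution that $Q$ has under $H_0$. The test has power at least $1-\beta$ whenever*
$$Z_A^2>X+\Delta+\sqrt{\frac{1-\beta}{\beta}}\,\bigl(2\gamma Z_A+\sigma\bigr). \tag{10}$$

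*Proof.* Under the signal hypothesis, the points $t_i'=R(t_i)$ form a unit-rate Poisson process on $(0,b+s]$. Let $Q'$ be the statistic (5) computed from those $t_i'$ that lie in $(0,b]$. It has the null distribution. Let $g$ be its maximiser, extended by $g=1$ beyond $b$.

A product of non-increasing functions that are at least one is again such a function. Hence $h(t)=r(t)\,g(R(t))$ belongs to $\mathcal M$. Using $dR=r\,dt$,
$$\Lambda_h-\Lambda_r=2\sum_i\ln g(t_i')-2\int_0^b\bigl[g(R(t))-1\bigr]r(t)\,dt=Q'.$$
Since $Q\ge\Lambda_h$, Eq. (9) follows.

The variable $\Lambda_r+Q'$ has mean $Z_A^2+m$. By Eq. (3), its standard deviation is at most $2\gamma Z_A+\sigma$, whatever the correlation between the two terms. Its mean exceeds $c_\alpha$ by at least $Z_A^2-X-\Delta$. Cantelli's inequality now gives Eq. (10). ∎

If the signal is not ordered, we still have $Q\ge\Lambda_h$ for every $h\in\mathcal M$. In particular, $Q\ge q(N(T),T)$ for every cut $T$.

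We now ask whether another test could do better. Define the **detection threshold** of a test as the supremum of $Z_A^2$ over the moderate signals against which its power is below $1/2$. Let $D_Q$ be the threshold of our test at level $1-\Phi(Z)$. Let $D_*$ be the infimum of the thresholds of all tests at that level.

**Theorem 3.** *There are absolute constants $c_0,C_0,b_0>0$ such that, for $b\ge b_0$ and $3\le Z\le c_0L^2$,*
$$Z^2+c_0\,\delta\ \le\ D_*\ \le\ D_Q\ \le\ Z^2+C_0\,\delta,\qquad \delta=\min\{Z\sqrt L,\ (ZL)^{2/3}\}. \tag{11}$$

*Proof of the upper bound.* For $3\le Z\le L^2$, both $Z$ and $\sqrt L$ are at most $\delta$. Hence $K=X+\Delta+\sigma$ is at most $Z^2+O(\delta)$, and $\sqrt K=O(\delta)$. With $\beta=1/2$, condition (10) holds once $Z_A>\gamma+\sqrt{\gamma^2+K}$. Here $\gamma^2\le1+\frac12\ln2$, so the square of the right-hand side is at most $Z^2+O(\delta)$. ∎

The lower bound is proved in Appendix B. It also covers tests that use all the features of the events. Indeed, we may take the signal-to-background ratio to depend on the features only through $y$, and then $y$ is sufficient.

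The two expressions in $\delta$ cross at $Z^2=L$. At fixed $Z$ we recover the order $\sqrt L$ known for Gaussian bins [17]. For $Z^2\gg L$, within the range of the theorem,
$$D_Q=Z^2\left[1+O\!\left((L/Z^2)^{2/3}\right)\right].$$
In this regime one test attains the supervised sensitivity, to leading order, for all moderate signals at once. Proposition 1 shows that, as $b$ grows, neither a cut nor a template does so.

### 3.4 The effect of background uncertainties

Suppose first that we only know an upper bound $B(y)$ on the true cumulative background $B_{\rm true}(y)$. Then $B(y_i)\ge B_{\rm true}(y_i)$, so $N(t)$ lies below the counting function of a unit-rate process. Every $\Lambda_h$ increases with $N$. The $p$-values of Theorem 1 therefore remain valid for all backgrounds below this envelope, at some cost in power.

Suppose next that the background is known only through a reference sample, with $\tau$ times the exposure of the data. Pool the two samples, and sort the $M$ events by decreasing output. Put $\xi_i=1$ for data events and $\xi_i=0$ for reference events. Given the pooled outputs, the $\xi_i$ are independent, with
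$$P(\xi_i=1)=\frac{r_i}{r_i+\tau},$$
where $r_i$ is the value of $r$ at event $i$. Under $H_0$ this equals $\rho=1/(1+\tau)$, whatever the background. The analogue of Eq. (5), studied in Ref. [13], is
$$Q_\tau=\sup_{h_1\ge\dots\ge h_M\ge1}\ 2\sum_i\left[\xi_i\ln h_i-\ln\frac{h_i+\tau}{1+\tau}\right].$$

The argument of Sec. 3.1 gives $Q_\tau=\sum_jq_\rho(n_j,k_j)$. The sum runs over the faces of the concave majorant of the partial sums of $\xi_i$, and face $j$ contains $k_j$ events of which $n_j$ are data. Each term is the Li–Ma statistic [19],
$$q_\rho(n,k)=2\left[n\ln\frac{n}{k\rho}+(k-n)\ln\frac{k-n}{k(1-\rho)}\right]\quad\text{for }n>k\rho,$$
and zero otherwise.

**Theorem 4.** *Under $H_0$ and given the pooled outputs, $F_M(c)=P_0(Q_\tau\le c)$ obeys*
$$F_M(c)=\frac1M\sum_{k=1}^M\sum_{n=0}^k\binom kn\rho^n(1-\rho)^{k-n}\,F_{M-k}\bigl(c-q_\rho(n,k)\bigr), \tag{12}$$
*with $F_0(c)=\mathbf 1\{c\ge0\}$. The level-$\alpha$ threshold is at most $\bigl(\sqrt X+\sqrt{2+2\ln M}\bigr)^2$. For an ordered signal, $Q_\tau$ is at least the conditional Neyman–Pearson statistic, whose mean is*
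$$2\int_0^b\left[r\ln r-(r+\tau)\ln\frac{r+\tau}{1+\tau}\right]dt.$$

The proof is in Appendix D. This mean tends to $Z_A^2$ as $\tau\to\infty$. The null distribution is unchanged if the VAE is trained on the pooled events themselves, provided it never sees the labels $\xi_i$.

### 3.5 Use cases: top jets and associated Higgs production

The top-tagging example of Ref. [1] has $b=97658$, so $L=12.49$. Setting $u=2.6$ and $c=66$ in Eq. (7) gives an exponent of $-15.11$, below $\ln(2.87\times10^{-7})\approx-15.06$. Any dataset with $Q\ge66$ is therefore a $5\sigma$ excess, for any network.

The $Zh$ example of Ref. [1] has a Standard Model cross-section of $14.0$ fb, so $b=140$ at $10\ {\rm fb}^{-1}$. The same calculation shows that $Q\ge58$ suffices, with no reference to an effective operator.

Both thresholds assume a known background. They are conservative, and Theorem 1(a) should be used for the exact values.

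## 4 Conclusions

We have shown that the marked Poisson likelihood of an ML output gives a discovery test even when no signal PDF is available. The statistic is a sum of counting statistics over bins chosen by the data, and its $p$-value is exact at any luminosity. For moderate signals, the cost of not knowing the signal is an additive term of order $\min\{Z\sqrt L,(ZL)^{2/3}\}$ in the squared significance. No test has a cost of smaller order.

These results have limits. The comparison with the supervised test requires an ordered signal, and some such restriction is unavoidable [20]. It excludes deficits caused by negative interference. The constants in Theorem 3 are not sharp, and Proposition 1 concerns large $\ln b$. At a given luminosity, a cut or template that happens to match the signal will outperform $Q$, and we have made no numerical comparison. Finally, we prove optimality only for a known background. Extending it to the reference-sample test, and to profiled nuisance parameters, remains open.

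## A The null distribution

### A.1 The faces of the concave majorant

Define a measure on pairs $(n,\ell)$ by
$$\nu(n,d\ell)=\mathbf 1\{n>\ell\}\,\frac{e^{-\ell}\ell^n}{n!}\,\frac{d\ell}{\ell}.$$
Let $w(x)$ be the probability that a unit-rate process satisfies $N(t)\le t$ throughout $[0,x]$, with $w(x)=0$ for $x<0$.

Fix $k$ candidate steep faces. Their slopes are almost surely distinct, and this fixes their order. They are exactly the steep faces of $\hat N$ when three conditions hold:

1. The $j$-th group of $n_j$ consecutive gaps between events has total length $\ell_j$.
2. Within each group, the path stays below its chord.
3. After the last group, the path stays below the line of slope one.

The first condition has density $e^{-\ell}\ell^{n-1}/(n-1)!$ for each group. Given the total, the second has probability $1/n$: the gaps are exchangeable, and exactly one of their $n$ cyclic shifts stays below the chord [14]. The third has probability $w(b-\sum_j\ell_j)$. The configuration thus has probability
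$$w\Bigl(b-\sum_j\ell_j\Bigr)\prod_j\nu(n_j,d\ell_j).$$

These probabilities sum to one for every value of $b$. Now expand $\prod_j[1+f(n_j,\ell_j)]$ as a sum over subsets of the steep faces. For a subset of total length $x\le b$, summing over the remaining faces gives the total probability at $b-x$, which is one. Therefore
$$E_0\prod_j[1+f(n_j,\ell_j)]=\sum_{k\ge0}\frac1{k!}\int\mathbf 1\Bigl\{\sum_{j=1}^k\ell_j\le b\Bigr\}\prod_{j=1}^kf\,d\nu. \tag{13}$$
This holds for $f\ge0$. It also holds for bounded $f$, since $\nu$ has finite mass on $\ell\le b$ by Eq. (15) below.

The pieces of uniform stick-breaking have $k$-point densities $\mathbf 1\{\sum_j\ell_j\le b\}\prod_j\ell_j^{-1}$ [21]. With independent Poisson marks, they too satisfy Eq. (13). Taking $f=e^{-\theta q}-1$ shows that the two Laplace transforms agree, which proves Theorem 1(a).

Let $\nu_b$ be the restriction of $\nu$ to $\ell\le b$. The terms $k=1,2$ of Eq. (13) give the first two moments. Relaxing $\sum_j\ell_j\le b$ to $\ell_j\le b$ for each $j$, we obtain, for $0<\theta<1/2$,
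$$m=\int q\,d\nu_b,\qquad\sigma^2\le\int q^2d\nu_b,\qquad\ln E_0e^{\theta Q}\le\int(e^{\theta q}-1)\,d\nu_b. \tag{14}$$

### A.2 Closed-form bounds

Since $\nu_b$ increases with $b$, we may assume $b\ge7$. At fixed $n$, change variables from $\ell$ to $z=\sqrt{q(n,\ell)}$. Then
$$\frac{|d\ell|}{\ell}=\frac{z\,dz}{n-\ell}.$$
Let $\phi$ be the standard normal density. Stirling's lower bound on $n!$ gives
$$\frac{e^{-\ell}\ell^n}{n!}=\frac{e^{-n}n^n}{n!}\,e^{-z^2/2}\le\frac{\phi(z)}{\sqrt n}.$$
The upper bound in Eq. (4) gives $z\sqrt\ell\le n-\ell$, so
$$\frac z{n-\ell}=\frac zn+\frac{z\ell}{n(n-\ell)}\le\frac zn+\frac1{\sqrt n}.$$
Hence $\nu(n,dz)\le\phi(z)\,(n^{-1}+zn^{-3/2})\,dz$.

The lower bound in Eq. (4) shows that $\ell\le b$ forces $\sqrt n\le\sqrt b+z/2$. Over this range, $\sum_n1/n\le1+\ln b+z/\sqrt b$. Since $\zeta(3/2)+7^{-1/2}<3$, summing over $n$ gives
$$\nu_b(dz)\le\phi(z)\,(L+3z)\,dz,\qquad z>0. \tag{15}$$

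Put $v=\sqrt{1+u}$ and $\theta=u/[2(1+u)]$. Then
$$\int_0^\infty e^{\theta z^2}\phi\,dz=\frac v2,\qquad\int_0^\infty z\,e^{\theta z^2}\phi\,dz=\frac{v^2}{\sqrt{2\pi}}.$$
Insert Eq. (15) into Eq. (14) and use $3/\sqrt{2\pi}<6/5$. This gives the stated bounds on $m$ and $\sigma^2$, and
$$\ln E_0e^{\theta Q}\le\tfrac L2(v-1)+\tfrac65u.$$
Markov's inequality yields Eq. (7).

The expression for $m$ in Eq. (14) is exact, so we may subtract it before applying Eq. (15):
$$\ln E_0e^{\theta(Q-m)}\le\int(e^{\theta q}-1-\theta q)\,d\nu_b\le\psi,\qquad \psi=\tfrac L2(v-1-\theta)+\tfrac65(u-2\theta).$$
Thus $c_\alpha-m\le(X/2+\psi)/\theta$. We have
$$\frac{v-1}{\theta}-1=\frac{(2v+1)(v-1)}{v+1}\le2(v-1),\qquad\frac u\theta-2=2u,$$
and therefore
$$c_\alpha-m\le X+\frac Xu+L\left(\sqrt{1+u}-1\right)+2.4\,u.$$
Use $\sqrt{1+u}-1\le u/2$ with $u_1=\sqrt{2X/L}$, or $\sqrt{1+u}-1\le\sqrt u$ with $u_1=(X/L)^{2/3}$. In either case, choosing $u=\min(u_1,\sqrt{X/2.4})$ gives Eq. (8). ∎

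## B A limit on every test

We use the standard method of drawing the signal at random [22]. Suppose that a random moderate signal has two properties:

1. $Z_A^2\ge D$ with probability at least $7/8$.
2. Every test of level $\alpha$ has average power at most $1/4$.

Then $D_*\ge D$. Otherwise some test would have average power at least $\frac78\cdot\frac12>\frac14$.

Throughout, $b$ is larger than an absolute constant, and $\lesssim$, $\gtrsim$, $\asymp$ hide absolute constants. We use $\alpha\le\frac12e^{-Z^2/2}$. For moderate signals we also use
$$\tfrac34\int(r-1)^2dt\le Z_A^2\le\int(r-1)^2dt. \tag{16}$$
This holds because $2(r\ln r-r+1)/(r-1)^2$ decreases from $1$ to $4\ln2-2>3/4$ on $[1,2]$.

### B.1 The range $Z\le\sqrt L/100$

Take $d=\lfloor\log_4b\rfloor\ge L/2$ and $p=Z/\sqrt{168d}$, so that $p\le1/21$. Let
$$r=1+\sum_{j=1}^d\epsilon_j\,2^{-j}\,\mathbf 1_{(0,4^j]},$$
where the $\epsilon_j$ are independent Bernoulli($p$) variables. This signal is moderate.

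By Eq. (16), $Z_A^2\ge\frac34\sum_j\epsilon_j$. By Chebyshev's inequality, $\sum_j\epsilon_j\ge dp/2$ with probability at least $1-4/(dp)\ge7/8$. On that event,
$$Z_A^2\ge\tfrac38dp\ge\frac{Z\sqrt L}{50}\ge Z^2+\frac{Z\sqrt L}{100}.$$

Let $r'$ be an independent copy of $r$. Under $H_0$, the likelihood ratio averaged over the signal has second moment
$$S=E\exp\int(r-1)(r'-1)\,dt=E\exp\sum_j\epsilon_jx_j,\qquad x_j=\sum_k\epsilon_k'\,2^{-|j-k|}.$$
We have $0\le x_j\le3$, so $e^{x_j}-1\le7x_j$. Also $\sum_jx_j\le3\sum_k\epsilon'_k$. Averaging over $\epsilon$ and then over $\epsilon'$,
$$S\le E\exp\Bigl(21p\sum_k\epsilon_k'\Bigr)\le\exp\bigl[dp\,(e^{21p}-1)\bigr]\le e^{42dp^2}=e^{Z^2/4}.$$
By the Cauchy–Schwarz inequality, the average power is at most $\sqrt{\alpha S}$, which is below $1/4$ for $Z\ge3$. Hence $D_*\ge Z^2+\delta/100$.

### B.2 The range $\sqrt L/100\le Z\le c_0L^2$

**The random signal.** Take $d=\lceil(ZL)^{2/3}\rceil$ and $\kappa=(\ln b)/(8d)$. In this range $L\lesssim d\lesssim Z^2$, $d\lesssim L^2$ and $\kappa\lesssim1$.

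Starting from zero, lay down consecutive intervals $I_1,\dots,I_d$ of lengths $\ell_j=\sqrt b\,e^{2\kappa j}$. Each length is at most $b^{3/4}$, so they fit inside $(0,b]$. With independent fair bits $\epsilon_j\in\{0,1\}$, put
$$r=1+a\,e^{-\kappa\epsilon_j}\,\ell_j^{-1/2}\quad\text{on }I_j,$$
and $r=1$ elsewhere. The lower value on $I_j$ equals the upper value on $I_{j+1}$. The signal is therefore moderate whenever $0\le a\le b^{1/4}$.

Let $\bar D(a)$ be the average of $Z_A^2$ over the bits. By Eq. (16), $\frac38a^2d\le\bar D(a)\le a^2d$. Any $a$ with $Z^2\le\bar D(a)\le Z^2+d$ thus satisfies
$$a^2\asymp Z^2/d,\qquad a\kappa\asymp1. \tag{17}$$

**Information in each interval.** For such $a$, the count $N_j$ in $I_j$ is Poisson with one of two means $\lambda_0,\lambda_1\le2\ell_j$, and
$$\sqrt{\lambda_0}-\sqrt{\lambda_1}\ge\frac{a(1-e^{-\kappa})}{\sqrt8}\gtrsim1.$$
The total variation distance $V$ between these two laws is at least $1-\exp[-\frac12(\sqrt{\lambda_0}-\sqrt{\lambda_1})^2]$. By Pinsker's inequality, the mutual information between $\epsilon_j$ and $N_j$ is at least $V^2/2$. It is therefore at least some absolute constant $c_1\in(0,1]$.

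Now fix $a$ by $\bar D(a)=Z^2+c_1d$. This is possible by continuity, since $\bar D(0)=0$ and $\bar D(b^{1/4})\ge\frac38\sqrt b\,d$.

**The averaged likelihood.** Let $W$ be twice the logarithm of the likelihood ratio averaged over the bits. Bayes' rule gives
$$W=\Lambda_r-2\sum_j\iota_j,\qquad\iota_j=\ln\bigl[2P(\epsilon_j\mid N_j)\bigr].$$
Take expectations over both the bits and the data. The $\iota_j$ are independent, and their means are the mutual informations. Their second moments are bounded, because $x\ln^2(2x)$ is bounded on $(0,1]$. In particular,
$$E\,W\le\bar D(a)-2c_1d=Z^2-c_1d.$$

Flipping one bit changes $Z_A^2$ by at most $2a^2\kappa$. By Eq. (17),
$$\operatorname{Var}Z_A^2\le d\,a^4\kappa^2\lesssim Z^2.$$
With Eq. (3) this gives $\operatorname{Var}\Lambda_r\lesssim Z^2$. Since $d\lesssim Z^2$, we also have $\operatorname{Var}W\lesssim Z^2$.

**Conclusion.** By Chebyshev's inequality, each of the events
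$$W>Z^2-\tfrac12c_1d\qquad\text{and}\qquad Z_A^2<Z^2+\tfrac12c_1d$$
has probability $\lesssim Z^2/d^2\le c_0^{2/3}$. Choose $c_0$ small enough that both probabilities are at most $1/8$.

For any $x$, a test of level $\alpha$ has average power at most $P(W>x)+\alpha e^{x/2}$. With $x=Z^2-\frac12c_1d$, this is at most $\frac18+e^{-c_1d/4}\le\frac14$. Hence $D_*\ge Z^2+\frac12c_1\delta$. Reducing $c_0$ if necessary completes the proof of Theorem 3. ∎

## C Cuts and templates

**Part (a).** Take $r=1+A/\sqrt{\max(t,A^2)}$. By Eq. (16),
$$Z_A^2\ge\tfrac34A^2\ln(b/A^2)\ge\tfrac38A^2\ln b.$$
On the other hand $R(T)-T\le2A\sqrt T$, so Eq. (4) gives $q(R(T),T)\le4A^2$ for every cut.

**Part (b).** Consider $r=1+AT^{-1/2}\mathbf 1_{(0,T]}$ with $T\in[\sqrt b,b]$. These signals are moderate and have $Z_A^2\ge\frac34A^2$. Put $g_\mu=\ln h_\mu\ge0$, and let $\|\cdot\|$ be the $L^2$ norm on $(0,b]$. Since $e^g-1-g\ge g^2/2$ for $g\ge0$,
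$$E_r\Lambda_{h_\mu}\le2A\,T^{-1/2}\int_0^Tg_\mu\,dt-\|g_\mu\|^2.$$
By Cauchy–Schwarz, the right-hand side is positive only if $\|g_\mu\|<2A$. Let $g$ be the pointwise supremum of the $g_\mu$ with this property. Then $\|g\|\le2A$ by monotone convergence. Hardy's inequality gives
$$\int_0^b\Bigl(T^{-1/2}\int_0^Tg\,dt\Bigr)^2\frac{dT}T\le4\|g\|^2\le16A^2.$$
So some $T\in[\sqrt b,b]$ has $T^{-1/2}\int_0^Tg\,dt\le A\sqrt{32/\ln b}$. For that signal, $\sup_\mu E_r\Lambda_{h_\mu}\le12A^2/\sqrt{\ln b}$. ∎

## D A finite reference sample

We use the following form of Spitzer's lemma [14,15]. Consider a random walk of $M$ independent steps with a common continuous distribution. The lengths of the faces of its concave majorant are distributed as the cycle lengths of a uniform random permutation of $M$ objects. Given the lengths, the increments are independent sums of that many steps. Both statements refer to the unordered collection of faces.

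Our steps $\xi_i$ are discrete, so we add small independent Gaussian perturbations. Write $Q_\tau=\sum_iG(\hat x_i)$, where $\hat x_i$ is the slope of the majorant at step $i$ and $G(x)=q_\rho(\min(x,1),1)$. The function $G$ is continuous. The vector $\hat x$ is the Euclidean projection of the steps onto the non-increasing sequences, so it is continuous in the steps.

Letting the perturbations vanish, $Q_\tau$ is distributed as $\sum_jq_\rho(n_j,k_j)$. Here the $k_j$ are cycle lengths, and the $n_j$ are independent Binomial$(k_j,\rho)$ variables. The cycle containing a given object has a uniformly distributed length, and the other objects form a uniform permutation. This proves Eq. (12).

Chernoff's bound gives $P(q_\rho(n_j,k_j)\ge x\mid k_j)\le e^{-x/2}$. With $\theta=u/[2(1+u)]$, it follows that $E[e^{\theta q_\rho}\mid k_j]\le1+u$. The number $J$ of cycles satisfies [21]
$$E(1+u)^J=\prod_{k=1}^M(1+u/k)\le e^{uH},\qquad H=1+\ln M.$$
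For $c>2H$, choose $1+u=\sqrt{c/(2H)}$. Markov's inequality then gives
$$P_0(Q_\tau\ge c)\le\exp\left[-\tfrac12\bigl(\sqrt c-\sqrt{2H}\bigr)^2\right],$$
which is the stated bound on the threshold.

Finally, for an ordered signal the choice $h_i=r_i$ is allowed in $Q_\tau$, and it gives the conditional Neyman–Pearson statistic. Its mean follows because data events have rate $r$ and pooled events have rate $r+\tau$. ∎
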